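\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\widehat{\mathbb Z}}

\title[Engel-like conditions and abelian sections]{Engel-like conditions in fixed points:\\ a proof through abelian sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an elementary abelian group $A$ of order $q^2$ act coprimely on a profinite group $G$. Acciarri and Silveira proved that $G$ is locally virtually nilpotent if every element fixed by a nontrivial element of $A$ has a power that is Engel in $G$.

We give a simpler proof by working in the ring of operators induced on the abelian normal sections of $G$. It needs neither $p$-adic analytic groups nor earlier theorems on Engel elements of profinite or linear groups.

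The same argument gives their companion theorem for $|A|=q^3$.
\end{abstract}

\maketitle

\section{Introduction}

Profinite groups are the inverse limits of finite groups. We regard them as topological groups, so subgroups are closed, automorphisms are continuous and generation is topological. Such a group is \emph{locally virtually nilpotent} if each of its finitely generated subgroups has an open nilpotent subgroup. We write $[g,y]=g^{-1}g^y$, and $[g,{}_ny]$ for the left-normed commutator $[g,y,\dots,y]$ with $n$ entries $y$. The element $y$ is \emph{Engel} in $G$ if every $g\in G$ satisfies $[g,{}_ny]=1$ for some $n$. A power of $x$ always means $x^d$ with $d$ a positive integer.

The Lie methods created for the restricted Burnside problem show that torsion profinite groups are locally finite (Zelmanov \cite{Z92}) and that Engel profinite groups are locally nilpotent (Wilson and Zelmanov \cite{WZ}). Bastos and Shumyatsky \cite{BS} united the two statements: a profinite group in which every element has an Engel power is locally virtually nilpotent.

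Each of these results has a version in which the hypothesis is imposed only on fixed points of automorphisms. An action of a finite group $A$ on a profinite group $G$ is \emph{coprime} if the finite quotients of $G$ have orders prime to $|A|$. We write $C_G(a)$ for the fixed-point subgroup of $a$ and put $A^{\#}=A\setminus\{1\}$. The letter $q$ denotes a prime. The torsion version is due to Shumyatsky \cite{Sh02}; see also \cite[Theorem B1]{ASS}.

\begin{theorem}\label{periodic}
If an elementary abelian $q$-group $A$ of order at least $q^2$ acts coprimely on a profinite group $G$, and all the subgroups $C_G(a)$, $a\in A^{\#}$, are torsion, then $G$ is locally finite.
\end{theorem}

The Engel version is \cite[Theorem B2]{ASS}. Our subject is the third version, the main theorem of Acciarri and Silveira \cite[Theorem 1.3]{AS}.

\begin{theorem}\label{main}
Let an elementary abelian group $A$ of order $q^2$ act coprimely on a profinite group $G$. If, for each $a\in A^{\#}$, every element of $C_G(a)$ has a power that is Engel in $G$, then $G$ is locally virtually nilpotent.
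\end{theorem}

The proof in \cite{AS}, the only one we know of, reduces to pronilpotent groups by Theorem \ref{periodic} and then has two branches. All but finitely many Sylow subgroups are handled by a quantitative theorem of Shumyatsky and Silveira \cite{SS} together with the Wilson--Zelmanov theorem. For the others, the Lie algebra of the Zassenhaus filtration is shown to be nilpotent. The way back to the group then passes through Lazard's criterion for analyticity \cite{L}, the linearity of $p$-adic analytic pro-$p$ groups, and Gruenberg's theorem on Engel elements of linear groups \cite{G}. Lazard's criterion is still the usual route in such problems; see for example \cite{KS26}.

We keep the reduction, and we keep two general theorems on Lie algebras (Theorems \ref{Z} and \ref{BZ}). The other results just listed are not needed, nor is the Wilson--Zelmanov theorem on coset identities. The idea is to let $G$ act on all its finite abelian normal sections at once, and to study the resulting profinite ring $R$ instead of $G$. For an Engel element $y$ one finds equations
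\[
(y-u_1)\cdots(y-u_s)=0
\]
in $R$, with the $u_i\in G$ as close to $1$ as we please. A single nilpotency criterion for rings with such equations treats all the primes. In particular it shows that $R/pR$ is finite, so $R$ itself supplies the $p$-adic representation that previously came from analytic theory.

Several ingredients are borrowed. Lemma \ref{graded} is an associative form of the eigenvector argument of Khukhro and Shumyatsky \cite{KS}, which is also used in \cite{AS}. The combination of Baire's theorem with multilinearization comes from \cite{WZ}. Treating almost all primes through characteristic zero is in the spirit of \cite{SS}. Differentiating a group identity along an abelian section is classical, and Peng and Yang \cite{PY} recently applied it to torsion profinite groups.

The method also gives \cite[Theorem 1.5]{AS}, whose original proof required in addition the theory of positive laws.

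\begin{theorem}\label{main2}
Let an elementary abelian group $A$ of order $q^3$ act coprimely on a profinite group $G$. If, for each $a\in A^{\#}$, every element of $C_G(a)$ has a power that is Engel in $C_G(a)$, then $G$ is locally virtually nilpotent.
\end{theorem}

Section 2 establishes the nilpotency criterion, and Section 3 completes the proof of Theorem \ref{main}. Section 4 is a supplement on Theorem \ref{main2}.

We use the following facts freely. For a coprime action of $A$, the $A$-invariant open normal subgroups form a base at $1$, and $C_{G/H}(A)=C_G(A)H/H$ for every $A$-invariant normal subgroup $H$. Open subgroups of finitely generated profinite groups are finitely generated. By Baer's theorem \cite[12.3.7]{Rob}, the Engel elements of a finite group lie in its Fitting subgroup.

\section{Associated graded algebras}

In this section $A$ is a nontrivial finite elementary abelian $q$-group and $k$ is a field of characteristic different from $q$. A Lie algebra is \emph{PI} if some nonzero element of the free Lie algebra vanishes identically on it. It then satisfies a multilinear identity, and so remains PI when the field is extended. The \emph{commutators} in a set $Y$ are the elements of $Y$ and their iterated Lie products.

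\begin{theorem}[Zelmanov \cite{Z17}]\label{Z}
A PI Lie algebra over a field is nilpotent if it is generated by a finite set $Y$ such that all commutators in $Y$ are ad-nilpotent.
\end{theorem}

\begin{theorem}[Bahturin and Zaicev \cite{BZ}]\label{BZ}
If $A$ acts by automorphisms on a Lie $k$-algebra $L$ and the fixed-point subalgebra $C_L(A)$ is PI, then $L$ is PI.
\end{theorem}

These theorems enter only through the next lemma.

\begin{lemma}\label{graded}
Let $A$ act by graded automorphisms on an associative $k$-algebra $S=\bigoplus_{n\geq1}S_n$. Let $L=\bigoplus_{n\geq1}L_n$ be an $A$-invariant graded Lie subalgebra of $S$ with $\dim L_1<\infty$. Suppose that $C_L(A)$ is PI, and that $C_{L_n}(B)$ consists of nilpotent elements of $S$ for every $n$ and every maximal subgroup $B$ of $A$. Then $L_1$ generates a nilpotent associative algebra.
\end{lemma}

\begin{proof}
Let bars denote extension of scalars to the algebraic closure of $k$. By Theorem \ref{BZ}, $\overline L$ is PI.

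Let $Y$ be a finite set of homogeneous elements of $\overline L$ such that all commutators in $Y$ are nilpotent, and hence ad-nilpotent. By Theorem \ref{Z}, the Lie algebra generated by $Y$ is spanned by finitely many commutators $b_1,\dots,b_s$. The associative algebra generated by $Y$ is spanned by the ordered monomials $b_1^{i_1}\cdots b_s^{i_s}$, so it has finite dimension. Being positively graded, it is nilpotent.

Applied to the finite subsets of $C_{L_n}(B)$, this observation shows that all elements of $\overline{C_{L_n}(B)}=C_{\overline L_n}(B)$ are nilpotent. It therefore applies to a basis of $\overline L_1$ consisting of common eigenvectors for $A$. Indeed, a nonzero commutator in these is a homogeneous common eigenvector, and so is fixed by some maximal subgroup $B$.
\end{proof}

Now let $A$ act coprimely on a finitely generated pronilpotent group $G$. Let $R$ be a profinite ring with a continuous homomorphism $G\rtimes A\to R^{\times}$. We denote group elements and their images by the same letters, and let $A$ act on $R$ by conjugation. For $n\geq1$ let $I_n=I_n(G,R)$ be the closed additive subgroup generated by the products
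\[
a(x_1-1)\cdots(x_n-1),\qquad a\in A,\quad x_i\in G.
\]
We have $I_mI_n\subseteq I_{m+n}$. The formulas
\begin{equation}\label{basic}
\begin{aligned}
xy-1&=(x-1)+(y-1)+(x-1)(y-1),\\
[x,y]-1&=x^{-1}y^{-1}\bigl((x-1)(y-1)-(y-1)(x-1)\bigr)
\end{aligned}
\end{equation}
show that $I_{n+1}\subseteq I_n$, and that $x\mapsto x-1$ induces continuous homomorphisms $\gamma_n(G)/\gamma_{n+1}(G)\to I_n/I_{n+1}$ carrying group commutators to ring commutators. They also show that $I_n/I_{n+1}$ is generated as a $\Zh$-module by the finitely many products above whose entries $x_i$ belong to a given finite generating set of $G$.

Fix a countable subset $\Gamma$ of $G$. A \emph{remainder of degree $N$} is a formal finite sum $f(X)$ of terms $\pm az_1\cdots z_l$, where $a\in A$, $l>N$, at least $N$ of the $z_i$ are $X^{\pm1}-1$, and the others are $g^{\pm1}-1$ with $g\in\Gamma$. (Coefficients $a\neq1$ will occur only in Section 4.) We call $x\in G$ \emph{$k$-unipotent} in $R$ if
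\begin{equation}\label{rel}
e(x-1)^N+f(x)=0
\end{equation}
for some $N\geq1$, some remainder $f$ of degree $N$, and some integer $e$ that is nonzero in $k$.

\begin{proposition}\label{criterion}
Let the field $k$ be a quotient of the abstract ring $\Zh$. Suppose that, for each maximal subgroup $B$ of $A$, all elements of $C_G(B)$ are $k$-unipotent in $R$. Then $(I_c/I_{c+1})\otimes_{\Zh}k=0$ for some $c$.
\end{proposition}

\begin{proof}
Put $S_n=(I_n/I_{n+1})\otimes_{\Zh}k$, and let $L_n$ be the image of $\gamma_n(G)$ in $S_n$. This is a $k$-subspace, because continuous homomorphisms of abelian profinite groups are $\Zh$-linear. By the remarks above, $L=\bigoplus L_n$ is a Lie subalgebra of $S=\bigoplus S_n$ with $\dim L_1<\infty$, and $S_c=0$ as soon as all products of $c$ elements of $L_1$ vanish. So it is enough to verify the two hypotheses of Lemma \ref{graded}.

For any $B\leq A$, averaging over $B$ lifts an element of $C_{L_n}(B)$ to a fixed point in $\gamma_n(G)/\gamma_{n+1}(G)$. The element is therefore represented by some $x\in\gamma_n(G)\cap C_G(B)$. If $B$ is maximal, then $x$ satisfies an equation \eqref{rel}, and $f(x)\in I_{nN+1}$. Hence the element has $N$th power zero in $S$.

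It remains to see that $C_L(A)$ is PI. There are only countably many equations \eqref{rel}, and their solution sets are closed and cover $C_G(A)$. By Baire's theorem one of them holds on a whole coset $v(H\cap C_G(A))$, where $H$ is open and normal in $G$. Choose $t$ with $\gamma_t(G)\leq H$. For $i=1,\dots,N$ take $l_i\in C_{L_{n_i}}(A)$ with $n_i\geq t$, and represent it by $x_i\in\gamma_{n_i}(G)\cap C_G(A)$.

Substitute $vx_1\cdots x_N$ in \eqref{rel} and expand in the letters $v^{\pm1}-1$, $x_i^{\pm1}-1$ and $g^{\pm1}-1$. The equation stays true when any of the $x_i$ are replaced by $1$. By inclusion--exclusion, the terms that involve every $x_i$ therefore have sum zero. Such a term lies in $I_{n_1+\dots+n_N+1}$ if it has more than $N$ letters. Those with exactly $N$ letters all come from $e(X-1)^N$, and after cancelling $e$ they give
\[
\sum_{\sigma\in\operatorname{Sym}(N)}l_{\sigma(1)}\cdots l_{\sigma(N)}=0 .
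\]
By linearity this holds throughout $J=\bigoplus_{n\geq t}C_{L_n}(A)$, and so do the analogous identities in more than $N$ variables. Consequently $J$ satisfies the Lie identity
\[
\sum_{\sigma\in\operatorname{Sym}(2N)}[l_0,l_{\sigma(1)},\dots,l_{\sigma(2N)}]=0 ,
\]
since its left side is an integer combination of products $s\,l_0\,s'$, where $s$ and $s'$ are symmetrized products whose lengths add up to $2N$. Replacing each variable by a commutator of $t$ new variables gives a nontrivial identity of $C_L(A)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

An \emph{abelian normal section} of $G$ is an abelian quotient $M/M_0$, where $M_0\leq M$ are normal subgroups of $G$. Conjugation makes it a right $\Z G$-module. We first translate the Engel condition into an equation on these modules.

\begin{lemma}\label{linear}
Let $y$ be an Engel element of a pronilpotent group $G$. Let $\Gamma$ be a dense subset and $U$ an open normal subgroup of $G$. Then there are $u\in U\cap\Gamma$ and $m,n\geq1$ such that
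\begin{equation}\label{phi}
\Phi=(y-1)^m(y-[u,y])(y-[u,{}_2y])\cdots(y-[u,{}_ny])
\end{equation}
annihilates every abelian normal section $M/M_0$ of $G$.
\end{lemma}

\begin{proof}
The closed sets $\{g\in U:[g,{}_ny]=1\}$ cover $U$. By Baire's theorem one of them contains a coset $uH$ of an open normal subgroup $H$ of $G$, and we may take $u\in\Gamma$. Choose $m$ with $\gamma_{m+1}(G)\leq H$.

For $g\in G$ and $w\in M$ we have, modulo $M_0$,
\[
[gw,y]=w^{-1}[g,y]w^y\equiv[g,y]\,w^{\,y-[g,y]},
\]
and so by induction
\[
[uw,{}_ny]\equiv[u,{}_ny]\,w^{(y-[u,y])\cdots(y-[u,{}_ny])}.
\]
Given $v\in M$, take $w=[v,{}_my]\equiv v^{(y-1)^m}$. Since $w\in H$, both $[uw,{}_ny]$ and $[u,{}_ny]$ are trivial. Thus $v^{\Phi}\equiv1$.
\end{proof}

The next two lemmas describe what an equation $\Phi=0$ says about $y$.

\begin{lemma}\label{expand}
In the setting of Section 2, let $y=x^d$ and $u\in\Gamma$. Then the image of \eqref{phi} in $R$ has the form $e(x-1)^N+f(x)$, where $f$ is a remainder of degree $N$ and $e$ is a positive integer. If $pR=0$ for a prime $p$, we can arrange that $p\nmid e$.
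\end{lemma}

\begin{proof}
If $pR=0$, let $r$ be the $p$-part of $d$; otherwise let $r=1$. In both cases $y-1=(x^{d/r}-1)^r$, which is $(d/r)^r(x-1)^r$ plus the value at $x$ of a remainder of degree $r$. By \eqref{basic}, each $[u,{}_jy]-1$ with $j\geq1$ is also the value of a remainder of degree $r$. Multiplying the $m+n$ factors of $\Phi$ gives the claim, with $N=r(m+n)$ and $e=(d/r)^N$.
\end{proof}

\begin{lemma}\label{eigen}
Let a profinite group $G$ act continuously and linearly on a finite-dimensional $\Q_p$-space $W$, and let $y\in G$. Suppose that each open normal subgroup of $G$ contains elements $u_1,\dots,u_s$ such that $(y-u_1)\cdots(y-u_s)$ annihilates $W$. Then all eigenvalues of $y$ equal $1$.
\end{lemma}

\begin{proof}
Pass to a finite extension of $\Q_p$ containing the eigenvalues, and let $\mathfrak m$ be the maximal ideal of its ring of integers. Let $\lambda$ be an eigenvalue of $y-1$ of largest absolute value, and suppose that $\lambda\neq0$. Choose a basis in which $T=(y-1)/\lambda$ has Jordan form. Then $T$ has integral entries and a diagonal entry $1$, so it is not nilpotent modulo $\mathfrak m$. By continuity, $(y-u)/\lambda\equiv T\pmod{\mathfrak m}$ for all $u$ in some open normal subgroup. The hypothesis now gives $T^s\equiv0\pmod{\mathfrak m}$, a contradiction.
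\end{proof}

\begin{proposition}\label{pronil}
A finitely generated pronilpotent group $G$ satisfying the hypothesis of Theorem \ref{main} is virtually nilpotent.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of abelian normal sections $M/M_0$ of $G$ with $M$ and $M_0$ open and $A$-invariant. Let $R$ be the closed subring of $\prod_{V\in\mathcal V}\operatorname{End}(V)$ generated by the images of $G$ and $A$. It is a profinite ring, and it is the product of its pro-$p$ components $R_p$, $p\neq q$. Fix a countable dense subset $\Gamma$ of $G$.

Let $B$ be a maximal subgroup of $A$ and let $x\in C_G(B)$. Some power of $x$ is Engel in $G$, so Lemmas \ref{linear}--\ref{eigen} give the following.
\begin{itemize}
\item[(a)] The element $x$ is $k$-unipotent in $R$ if $\operatorname{char}k=0$, and it is $\F_p$-unipotent in $R/pR$ for each $p\neq q$.
\item[(b)] If $R_p$ is a finitely generated $\Z_p$-module, then the eigenvalues of right multiplication by $x$ on $R_p\otimes_{\Z_p}\Q_p$ are roots of unity.
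\end{itemize}
From here on we use only (a) and (b), and the order of $A$ plays no role.

Since $G$ acts nilpotently on each $V\in\mathcal V$, every neighbourhood of $0$ in $R$ contains some $I_n$. Also, $I_c=I_{c+1}$ implies $I_c=I_n$ for all $n\geq c$. The same is true in quotients of $R$ and for open $A$-invariant subgroups of $G$. Hence, for such a subgroup and for either of the rings $R_p$ and $R/pR$,
\begin{equation}\label{onto}
I_c\neq0\quad\Longrightarrow\quad I_c/I_{c+1}\text{ maps continuously onto }\F_p .
\end{equation}

\emph{Step 1. There are $c$ and a finite set of primes $\pi$, not containing $q$, such that $I_c(G,R_p)=0$ for $p\notin\pi$.}
Otherwise we can choose distinct primes $p_1,p_2,\dots$ with $I_j(G,R_{p_j})\neq0$. Let $k$ be the quotient of $\prod_j\F_{p_j}$ by a maximal ideal containing $\bigoplus_j\F_{p_j}$. This field has characteristic $0$ and is a quotient of $\Zh$. For every $c$, \eqref{onto} shows that the $\Zh$-module $I_c(G,R)/I_{c+1}(G,R)$ maps onto $\prod_{j\geq c}\F_{p_j}$, and hence onto $k$. In view of (a), this contradicts Proposition \ref{criterion}.

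\emph{Step 2. Each $R_p$ is a finitely generated $\Z_p$-module.}
By (a), Proposition \ref{criterion} and \eqref{onto}, some $I_n(G,R/pR)$ is zero. The $\Zh$-modules $R/I_1$ and $I_j/I_{j+1}$ are finitely generated, so $R/pR$ is finite. This is the Frattini quotient of the additive group of $R_p$, and the claim follows.

\emph{Step 3. There is an open normal $A$-invariant subgroup $K$ such that $I_c(K,R)=0$ for some $c$.}
Let $K$ be the kernel of $G\to\prod_{p\in\pi}(R/p^2R)^{\times}$, which is open by Step 2. Take $p\in\pi$ and $x\in C_K(B)$, with $B$ maximal in $A$. By (b), the eigenvalues of $x$ on $R_p\otimes\Q_p$ are roots of unity. They are congruent to $1$ modulo $p^2$, so they equal $1$. Thus, in $R_p$, some power of $x-1$ is killed by a power of $p$. Since $x-1$ is divisible by $p$, a higher power of $x-1$ is zero. In particular $x$ is $\F_p$-unipotent in $R_p$, with remainder $0$. Proposition \ref{criterion}, applied to $K$, and \eqref{onto} show that some $I_n(K,R_p)$ is zero. As $\pi$ is finite, Step 1 completes the claim.

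Finally, let $H$ be any open normal $A$-invariant subgroup of $G$. The section $\gamma_{c+1}(K)H/\gamma_{2c+2}(K)H$ belongs to $\mathcal V$, so Step 3 gives
\[
\gamma_{2c+1}(K)\leq\gamma_{2c+2}(K)H .
\]
Since $KH/H$ is nilpotent, $\gamma_{2c+1}(K)\leq H$. Therefore $\gamma_{2c+1}(K)=1$.
\end{proof}

The passage to arbitrary profinite groups is the one in \cite{AS}.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The $A$-orbits of finitely many elements generate a subgroup that inherits the hypothesis. So we may suppose that $G$ is finitely generated, and must find an open nilpotent subgroup. Let $E$ be the subgroup generated by the Engel elements of $G$. It is normal and $A$-invariant, and by Baer's theorem it is pronilpotent. For $a\in A^{\#}$ the group $C_{G/E}(a)=C_G(a)E/E$ is torsion, so $G/E$ is finite by Theorem \ref{periodic}. Thus $E$ is open and finitely generated, and Proposition \ref{pronil} applies to it.
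\end{proof}

\section{Proof of Theorem \ref{main2}}

We write $F(Q)$ for the largest normal pronilpotent subgroup of a profinite group $Q$. The reduction to pronilpotent groups again follows \cite{AS}. It uses \cite[Lemma 2.6]{Sh04}: if an elementary abelian group $B$ of order $q^2$ acts coprimely on a finite group $Q$, then $\bigcap_{b\in B^{\#}}F(C_Q(b))\leq F(Q)$.

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
We may suppose that $G$ is finitely generated. Let $B$ be a maximal subgroup of $A$, let $D_0,\dots,D_q$ be its subgroups of order $q$, and let $x\in C_G(B)$. For each $i$ some power $y_i=x^{d_i}$ is Engel in $C_G(D_i)$. Baer's theorem and the lemma just quoted, applied to the quotients by $A$-invariant open normal subgroups, give $x^{d_0\cdots d_q}\in F(G)$.

Put $\overline G=G/F(G)$. We have shown that $C_{\overline G}(B)$ is torsion for every maximal $B$. For $a\in A^{\#}$, Theorem \ref{periodic} applied to the action of $A/\langle a\rangle$ on $C_{\overline G}(a)$ shows that $C_{\overline G}(a)$ is torsion. By the same theorem $\overline G$ is finite. Replacing $G$ by $F(G)$, we may suppose that $G$ is pronilpotent.

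Define $\mathcal V$ and $R$ as in Proposition \ref{pronil}, and choose the countable set $\Gamma$ to contain a dense subset of $C_G(D)$ for each $D\leq A$. It suffices to verify (a) and (b) for $x\in C_G(B)$.

Let $\sigma_i\in\Z B$ be the sum of the elements of $D_i$. Then $\sum_i\sigma_i=q+\sum_{b\in B}b$, and the last sum is a multiple of $\sigma_0$. So
\[
q=\sum_i\beta_i\sigma_i\qquad\text{for some }\beta_i\in\Z B.
\]
For $V=M/M_0\in\mathcal V$, the operator $\sigma_i$ maps $V$ into $C_V(D_i)\cong C_M(D_i)/C_{M_0}(D_i)$, which is an abelian normal section of $C_G(D_i)$. Lemma \ref{linear}, applied to $C_G(D_i)$ and $y_i$, therefore gives $\sigma_i\Phi_i=0$ in $R$. Here $\Phi_i$ has the form \eqref{phi}, with $u\in\Gamma$ lying in any prescribed open normal subgroup of $C_G(D_i)$.

Expand $\Phi_i$ by Lemma \ref{expand}, in $R$ or in $R/pR$. Multiply on the right by the leading coefficients of the other $\Phi_j$ and, if necessary, by a power of $x-1$. This gives equations
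\[
\sigma_i\bigl(e(x-1)^N+f_i(x)\bigr)=0
\]
with $e$ and $N$ independent of $i$. Multiplying on the left by $\beta_i$ and adding, we obtain an equation \eqref{rel} with leading coefficient $qe$. This proves (a).

For (b), the space $W=R_p\otimes\Q_p$ is the sum of the subspaces $W\sigma_i$. Each $W\sigma_i$ is $C_G(D_i)$-invariant and is annihilated by every choice of $\Phi_i$. By Lemma \ref{eigen}, the eigenvalues of $x$ on it are $d_i$th roots of unity.
\end{proof}

\end{document}
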